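\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{IntroTheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\SCC}{\mathscr{S}}
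\newcommand{\m}{\mathfrak{m}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\Wta}{W_{(\tau)}}
\newcommand{\lt}{\ell_\tau}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\negl}{\mathrm{neg}}

\title{Uniform admissibility for Iwahori-Hecke algebras of Kac-Moody groups over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1974, Bernstein proved that the irreducible representations of a reductive $p$-adic group are uniformly admissible. We determine when the analogous property holds for the Iwahori-Hecke algebra of a Kac-Moody group over a local field. The irreducible subquotients of a principal series representation $I_\tau$ have bounded multiplicity at each weight if and only if the stabilizer of $\tau$ in the Weyl group is virtually abelian. Otherwise there is a weight at which every bound is exceeded by uncountably many of them. The Kac-Moody matrix and the character $\tau$ are arbitrary, and the parameters may be unequal.
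\end{abstract}

\section{Introduction}

\subsection{The reductive case}

Consider a split reductive group $G$ over a non-Archimedean local field whose residue field has $q$ elements. Bernstein's uniform admissibility theorem \cite{Ber} asserts that, for each compact open subgroup $K$, the dimension of $V^K$ is bounded as $V$ runs through the irreducible smooth representations of $G$.

For the Iwahori subgroup, this can be read off the principal series. Write $Y$ for the cocharacter lattice and $W$ for the Weyl group. The Iwahori-Hecke algebra contains $\C[Y]$, and each $\tau\in T_\C=\Hom(Y,\C^*)$ induces a representation $I_\tau$ of dimension $|W|$. Every irreducible module is a quotient of some $I_\tau$ \cite{Mat}. Kato determined when $I_\tau$ is irreducible \cite{Kat}, and Kazhdan and Lusztig classified the irreducible subquotients \cite{KL}.

\subsection{The Kac-Moody case}

Iwahori-Hecke algebras of Kac-Moody groups were constructed by Braverman, Kazhdan and Patnaik in the affine case \cite{BKP}, and by Bardy-Panse, Gaussent and Rousseau in general \cite{BGR}. Their principal series $I_\tau$ were introduced by H\'ebert \cite{H18}. An irreducible subquotient $M$ of $I_\tau$ is now usually infinite dimensional, so we measure it by its weight spaces
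\[M(\chi)=\{x\in M\mid \theta x=\chi(\theta)x\text{ for all }\theta\in\C[Y]\}=\Hom(I_\chi,M),\qquad \chi\in W\tau .\]
We call $\tau$ \textbf{uniformly admissible} if, for each $\chi\in W\tau$, the dimension of $M(\chi)$ is bounded as $M$ runs through the irreducible subquotients of $I_\tau$.

Let $W_\tau$ be the stabilizer of $\tau$. If it is finite, then $\dim M(\chi)\le|W_\tau|$. Finiteness of the stabilizer is also the hypothesis of the multiplicity bounds of Futorny and Ovsienko for Galois orders \cite{FO}. H\'ebert described the irreducible subquotients when $W_\tau$ is trivial, and for a large class of characters when the Kac-Moody matrix has size $2$ \cite{H20}. For the related double affine Hecke algebras, Vasserot gave a geometric classification away from roots of unity \cite{Vas}. The following theorem covers all characters (see Theorem~\ref{thmMain}).

\begin{IntroTheorem}\label{thmIntro}
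A character $\tau\in T_\C$ is uniformly admissible if and only if $W_\tau$ is virtually abelian. If it is not, there exists $\chi\in W\tau$ such that, for every integer $d$, the representation $I_\tau$ has uncountably many pairwise non-isomorphic irreducible subquotients $M$ with $\dim M(\chi)>d$.
\end{IntroTheorem}

If one formally sets $q=1$, then $M(\tau)$ is an irreducible representation of $W_\tau$. The criterion then becomes the theorem of Isaacs and Passman on groups with representations of bounded degree \cite{IP}. For $q>1$ the intertwining operators have poles and zeros, and this reduction to the group $W_\tau$ is not available.

The theorem applies to every character of finite order in indefinite type of size at least $3$. For $\tau=1$, it shows that Kato's irreducibility criterion does not hold in the generality stated in \cite{H21} (see Remark~\ref{remKato}). We adopt the setting of that paper but do not use its results.

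We do not classify the irreducible subquotients. We also leave open whether, when $W_\tau$ is not virtually abelian, one of them must have an infinite dimensional weight space.

\paragraph{Basic ideas of the proof}
If $\dim M(\tau)\geq d$, then $I_\tau$ maps onto $M^{\oplus d}$. When $W_\tau$ is virtually abelian, we bound $d$ by showing that suitable pieces of $I_\tau$ are finitely generated over commutative algebras.

For the converse, the difficult case is when the poles of the intertwining operators define a large reflection group. We then have no formula for enough endomorphisms, and we proceed in three steps.
\begin{enumerate}
\item We call a vector good when its leading terms lie in a well chosen half-space. A counting argument shows that every submodule of $I_\tau^{\oplus p}$ of maximal growth contains good vectors killed by $\m^n$, where $\m=\ker\tau\subset\C[Y]$. The integer $n$ depends neither on the submodule nor on $p$.
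\item We embed the Hecke algebra in a matrix ring over a division ring. Together with the first step, the resulting chain condition yields a subquotient $N$ of $I_\tau$ that embeds in each of its nonzero submodules.
\item Bounded multiplicities would force $\End(N)$ to satisfy a polynomial identity. Over the fraction field of its center, the generalized $\tau$-weight space of $N$ would then have polynomial growth. Good vectors show that this is impossible.
\end{enumerate}

\paragraph{Frameworks}
We only use the Bernstein-Lusztig presentation, with possibly unequal parameters. The results therefore cover almost split Kac-Moody groups and the abstract masures of \cite{BGR}. The Kac-Moody matrix need not be symmetrizable.

\paragraph{Organization of the paper}
Section~\ref{secIH} fixes the notation and constructs a basis of $I_\tau$ adapted to its weights. Section~\ref{secTrees} contains the facts on subgroups of $W$ that we obtain from actions on trees. Sections~\ref{secAbelian} and~\ref{secFree} treat the two sides of the criterion, and Section~\ref{secMain} combines them.

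\section{Iwahori-Hecke algebras}\label{secIH}

\subsection{Standard apartment}

Fix a root generating system as in \cite[Section 2]{H18}. It consists of a finite Kac-Moody matrix, a lattice $Y$ of rank $r$, and free families of simple coroots in $Y$ and simple roots in its dual that realize the matrix. Let $(W,\SCC)$ be its Weyl group, with length $\ell$ and Bruhat order $\le$. The simple root and coroot of $s\in\SCC$ are $\alpha_s$ and $\alpha_s^\vee$. All roots in this paper are real roots.

We regard the elements of $W$ as \textbf{chambers}, with distance $d(x,y)=\ell(x^{-1}y)$. The \textbf{wall} of a root $\alpha$ divides $W$ into the two \textbf{half-spaces} $\{x\mid\pm x^{-1}\alpha>0\}$, which are exchanged by the reflection $r_\alpha$. A gallery is minimal if and only if it passes through no wall twice. A \textbf{convex} set is an intersection of half-spaces. A wall \textbf{cuts} a set of chambers if this set meets both of its half-spaces. Two walls \textbf{cross} if each cuts both half-spaces of the other. For roots $\alpha\neq\pm\beta$, the integers $\alpha(\beta^\vee)$ and $\beta(\alpha^\vee)$ are both zero or have the same sign, and
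\begin{equation}\label{eqCross}
\text{their walls cross}\iff r_\alpha r_\beta\text{ has finite order}\iff\alpha(\beta^\vee)\beta(\alpha^\vee)\le3 .
\end{equation}
See \cite[Chapter 3]{AB} for the geometry of walls. We will use three theorems on Coxeter groups of finite rank.

\begin{itemize}
\item[(NV)] A subgroup that is not virtually abelian contains a non-abelian free group \cite{NV}.
\item[(K)] Let $A$ be an abelian subgroup of an irreducible Coxeter group that is neither finite nor affine. If no finite index subgroup of $A$ lies in a proper parabolic subgroup, then $A$ is virtually cyclic. This is a case of \cite[Theorem 6.8.2]{Kra}.
\item[(HW)] Some finite index subgroup embeds in a right-angled Artin group \cite{HW}, and is therefore bi-orderable \cite{DT}.
\end{itemize}

\subsection{The Bernstein-Lusztig presentation}

Fix complex numbers $\sigma_s,\sigma_s'$ of modulus greater than $1$, for $s\in\SCC$. We require $\sigma_s=\sigma_s'$ if $\alpha_s(Y)=\Z$, and $\sigma_s=\sigma'_s=\sigma_t=\sigma'_t$ if $st$ has order $3$. Let $\HC_W=\bigoplus_w\C T_w$ be the Hecke algebra of $W$, with $(T_s+1)(T_s-\sigma_s^2)=0$. Let $\C(Y)$ be the fraction field of $\C[Y]=\bigoplus_{\lambda\in Y}\C Z^\lambda$. The algebra $\HC(T_\C)=\bigoplus_wT_w\C(Y)$ is defined by
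\begin{equation}\label{eqBL}
\theta T_s=T_s\,{}^s\theta+Q_s(\theta-{}^s\theta),\qquad
Q_s=\frac{\sigma_s^2-1+\sigma_s(\sigma_s'-\sigma_s'^{-1})Z^{-\alpha_s^\vee}}{1-Z^{-2\alpha_s^\vee}} .
\end{equation}
The map $\theta\mapsto Q_s(\theta-{}^s\theta)$ preserves $\C[Y]$, so $\HC=\bigoplus_wT_w\C[Y]$ is a subalgebra, the \textbf{Bernstein-Lusztig-Hecke algebra}. The \textbf{Iwahori-Hecke algebra} is the subalgebra obtained by restricting $\lambda$ to the Tits cone.

Put $F_s=T_s-Q_s$. One has $Q_s+{}^sQ_s=\sigma_s^2-1$, and
\begin{equation}\label{eqF}
\theta F_s=F_s\,{}^s\theta,\qquad F_s^2=\sigma_s^2+Q_s\,{}^sQ_s\in\C(Y)^* .
\end{equation}
The product $F_w$ of the $F_s$ along a reduced expression of $w$ depends only on $w$, and it belongs to $T_w+\sum_{u<w}T_u\C(Y)$ (see \cite[Lemma 4.14]{H18}). Hence $\HC(T_\C)=\bigoplus_wF_w\C(Y)$ is a crossed product of $\C(Y)$ by $W$.

\subsection{Principal series representations}

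For $\chi\in T_\C$, let $\OC_\chi\subset\C(Y)$ be the local ring at $\chi$. If $M$ is an $\HC$-module, then $M^\chi\supset M(\chi)$ denotes its generalized weight space, which is an $\OC_\chi$-module. All the modules below are \textbf{weighted}, that is, $M=\bigoplus_\chi M^\chi$. A weighted module has the same submodules over $\HC$ as over the Iwahori-Hecke algebra \cite[Proposition 3.1]{H20}, so we work with $\HC$.

The \textbf{principal series representation} $I_\tau=\HC\otimes_{\C[Y]}\C_\tau$ is free over $\HC_W$ on $\vb=1\otimes1$. Since $\HC$ has countable dimension, the endomorphisms of an irreducible module $M$ are scalars. By the density theorem,
\begin{equation}\label{eqDensity}
\dim M(\tau)\ge d\iff M^{\oplus d}\text{ is a quotient of }I_\tau .
\end{equation}

\begin{Lemma}\label{lemSubquotients}
The representations $I_\chi$, for $\chi\in W\tau$, all have the same irreducible subquotients.
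\end{Lemma}

\begin{proof}
Suppose that $s\chi\ne\chi$. Then $Q_s$ is regular at $\chi$ and at $s\chi$, with values $a$ and $a'$ of sum $\sigma_s^2-1$. Identify $I_\chi$ and $I_{s\chi}$ with $\HC_W$. The right multiplications by $T_s-a$ and $T_s-a'$ are morphisms $I_{s\chi}\to I_\chi$ and $I_\chi\to I_{s\chi}$, whose composite is $\sigma_s^2+aa'$. Either they are isomorphisms, or $\{a,a'\}=\{-1,\sigma_s^2\}$ and the kernel of each is the image of the other.
\end{proof}

The next lemma is a form of Amitsur's countability argument.

\begin{Lemma}\label{lemSpectral}
Let $N$ be a quotient of $I_\tau$, let $\ZC$ be a commutative subalgebra of $\End(N)$, and let $z\in\ZC$ be transcendental over $\C$. Then there are uncountably many pairwise non-isomorphic irreducible quotients of $N$ on which $\ZC$ acts by scalars and $z$ acts by a nonzero scalar.
\end{Lemma}

\begin{proof}
Let $y$ generate $N$. Suppose that $y=(z-a)x_a$ for uncountably many $a\in\C$. There is then a nontrivial finite relation $\sum_a c_ax_a=0$. Applying $\prod_a(z-a)$ to it gives $f(z)y=0$ for the nonzero polynomial $f=\sum_ac_a\prod_{b\ne a}(t-b)$. Thus $f(z)=0$, which is excluded.

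So $N/(z-a)N\neq0$ for all but countably many $a$. Choose an irreducible quotient $M_a$ of this cyclic $\HC\otimes\ZC$-module. As $\HC\otimes\ZC$ has countable dimension, $\ZC$ acts on $M_a$ by scalars, and $M_a$ is irreducible over $\HC$. The map $N\to M_a$ is an eigenvector of $z$ in $\Hom(N,M_a)$, with eigenvalue $a$. This space has countable dimension, so each isomorphism class occurs for only countably many $a$.
\end{proof}

\subsection{Decomposition of $W_\tau$}\label{subWtau}

Fix $\tau$. The wall between $x$ and $xs$ is called a \textbf{mirror} if $Q_s$ has a pole at $x^{-1}\tau$. This condition depends only on the wall, and it implies that $xsx^{-1}$ fixes $\tau$. The group $W_\tau$ permutes the mirrors. Their reflections generate a normal subgroup $\Wta$ of $W_\tau$.

Let $C_\tau$ be the convex set of chambers that no mirror separates from $1$. By \cite{Dye}, $\Wta$ has a canonical set $\SCC_\tau$ of Coxeter generators, possibly infinite. The translates of $C_\tau$ under $\Wta$ are the chambers of its Coxeter complex, whose walls are the mirrors. We have $W_\tau=R_\tau\ltimes\Wta$, where $R_\tau$ is the stabilizer of $C_\tau$ in $W_\tau$ (see also \cite[Section 5]{H20}). If $o\in C_\tau$, then translation by $o^{-1}$ carries all these objects to the ones attached to $o^{-1}\tau$. We call this operation \textbf{moving the base chamber to $o$}.

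Each $w\in W$ is uniquely a product $x^{-1}b$ with $x\in C_\tau$ and $b\in\Wta$. Let $\lt(w)$ be the length of $b$ for $\SCC_\tau$. Write $x^{-1}b'\le_\tau x^{-1}b$ when $b'\le b$ in the Bruhat order of $\Wta$. For $w\in W_\tau$, the number $\lt(w)$ counts the mirrors separating $1$ from $w$. It is subadditive on $W_\tau$, and it is additive on any product on which $\ell$ is additive.

\subsection{Weights and intertwining operators}

Let $M$ be a weighted module. If $Q_s$ is regular at $\chi$, then $F_s$ maps $M^\chi$ to $M^{s\chi}$. If not, then $s\chi=\chi$, and $T_s$ preserves $M^\chi$ because it commutes with the $s$-invariant polynomials.

To a word $(s_k,\dots,s_1)$ we attach the product $\psi_k\cdots\psi_1\in\HC(T_\C)$, where $\psi_j=T_{s_j}$ if $Q_{s_j}$ has a pole at $s_{j-1}\cdots s_1\tau$, and $\psi_j=F_{s_j}$ otherwise. It defines an operator $M^\tau\to M^{s_k\cdots s_1\tau}$ that commutes with morphisms of modules. For $w\in W$, we let $\psi_w$ be the element attached to a chosen reduced word of $w$.

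\begin{Lemma}\label{lemPsi}
\begin{enumerate}
\item We have $\psi_w\vb\in T_w\vb+\sum_{u<w}\C T_u\vb$. The vectors $\psi_w\vb$ with $w\tau=\chi$ form a basis of $I_\tau^\chi$.
\item For $u,w\in W_\tau$ and $\theta\in\OC_\tau$, we have
\begin{align}
\theta\psi_w&\in\psi_w\,{}^{w^{-1}}\theta+\sum_{x<_\tau w}\psi_x\OC_\tau,\label{eqComm}\\
\psi_u\psi_w&\in\psi_{uw}\OC_\tau+\sum_{x\in W_\tau,\ \lt(x)<\lt(u)+\lt(w)}\psi_x\OC_\tau.\label{eqProd}
\end{align}
The coefficient of $\psi_{uw}$ is $1$ if $\ell(uw)=\ell(u)+\ell(w)$. If $u$ lies in a standard parabolic subgroup $\Gamma$ of $\Wta$, then only elements $x\in\Gamma w'$ with $w'\le_\tau w$ occur in \eqref{eqProd}.
\item These relations also hold between the operators on $M^\tau$, for every weighted $M$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\mathcal P=\bigoplus_wT_w\OC_\tau$. Each element of $\mathcal P$ defines a map $M^\tau\to M$. If $s\chi=\chi$, then $\theta\mapsto Q_s(\theta-{}^s\theta)$ preserves $\OC_\chi$, since denominators can be chosen $s$-invariant. So \eqref{eqBL} and \eqref{eqF} allow us to move an element $\theta\in\OC_{s_k\cdots s_1\tau}$ to the right through $\psi_k\cdots\psi_1$, both in $\HC(T_\C)$ and as an operator, at the cost of terms attached to shorter words. By induction on $k$, the element $\theta\psi_k\cdots\psi_1$ lies in $\mathcal P$, and the map it defines is the composite operator. This gives (3).

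Now replace each factor $T_s$ of $\psi_w$ by $F_s+Q_s$. These factors correspond to the mirrors passed by a minimal gallery from $1$ to $w^{-1}$. Hence they correspond to the letters of a reduced word, in $\SCC_\tau$, for the component of $w$ in $\Wta$. Omitting some of them replaces this word by a subword. Therefore
\[\psi_w\in F_w+\sum_{x<_\tau w,\ x<w}F_x\C(Y).\]
It follows that $(\psi_w)$ is an $\OC_\tau$-basis of $\mathcal P$, unitriangular with respect to $(T_w)$. This gives (1). It also follows that $\mathcal P\cap\bigoplus_{x\in\EC}F_x\C(Y)=\bigoplus_{x\in\EC}\psi_x\OC_\tau$ for every lower set $\EC$ of $\le_\tau$. We obtain (2) by expanding both sides in the basis $(F_x)$.
\end{proof}

\section{Actions on trees}\label{secTrees}

We use the standard action of a finite index subgroup of $W$ on a product of trees (see \cite{DJ,NV}). Let $W^0$ be the kernel of the action of $W$ on $Y/5Y$. For $g\in W^0$ and a root $\alpha$, both $\alpha(g\alpha^\vee)$ and $(g\alpha)(\alpha^\vee)$ are congruent to $2$ modulo $5$. Thus $g\alpha\ne-\alpha$, and by \eqref{eqCross} two walls of the same $W^0$-orbit never cross.

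Each of the finitely many orbits of walls is therefore the edge set of a tree. Its vertices are the classes of chambers that no wall of the orbit separates. The group $W^0$ acts on each tree without inversion. We denote a chamber and its image in a tree by the same letter. The distance $d$ is the sum of the distances in the trees. Hence $y$ lies on a minimal gallery from $x$ to $z$ if and only if it lies between $x$ and $z$ in every tree. The image of a convex set is a subtree, and the preimage of a subtree is convex.

\begin{Lemma}\label{lemConvex}
Let $G\subset W^0$ be a subgroup stabilizing a nonempty convex set $C$. In some of the trees, select a subtree which is either the nonempty fixed set of $G$ or, if $G$ is cyclic, the axis of a generator. Then $C$ contains a nonempty $G$-stable convex set that maps into all the selected subtrees.
\end{Lemma}

\begin{proof}
A selected subtree meets every nonempty $G$-stable subtree, and in particular the image of $C$. Intersect $C$ with its preimage, and repeat with the next tree.
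\end{proof}

\begin{Lemma}\label{lemMonoid}
Let $G\subset W^0$ be a non-abelian free group stabilizing a nonempty convex set $C$. There exist $o\in C$ and two elements generating a free submonoid of $G$ on which $g\mapsto d(o,go)$ is additive.
\end{Lemma}

\begin{proof}
Choose $g\in G\setminus\{1\}$ such that the set $\mathscr T$ of trees on which $g$ is hyperbolic is maximal. In each of these trees, let $\xi^+$ and $\xi^-$ be the attracting and repelling ends of $g$. The set $\{h\mid h\xi^+=\xi^-\}$ is empty or is a coset not containing $1$. The centralizer of $g$ has infinite index. By Neumann's lemma, cosets of infinite index can be removed from a finite covering of a group by cosets. So there is $h\in G$ that does not commute with $g$ and satisfies $h\xi^+\neq\xi^-$ in every tree of $\mathscr T$.

Fix a vertex $x$ on the axis of $g$ in each such tree. Put $g_1=g^k$ and $g_2=g^khg^k$. For $k$ large, the paths from $x$ to $g_1x$ and $g_2x$ begin with the edge pointing to $\xi^+$. The paths from $x$ to $g_1^{-1}x$ and $g_2^{-1}x$ begin with the edge pointing to $\xi^-$. Thus the displacement of $x$ is additive on positive words in $g_1,g_2$, and all nonempty positive words are hyperbolic.

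By maximality of $\mathscr T$, the elements $g_1$, $g_2$ and $g_1g_2$ are elliptic on each remaining tree. So $\langle g_1,g_2\rangle$ has a fixed point there \cite[I.6.5]{Ser}. Two applications of Lemma~\ref{lemConvex} give $o\in C$ that is fixed by $\langle g_1,g_2\rangle$ in the remaining trees and lies on the axis of $g_1$ in the trees of $\mathscr T$. Repeat the previous paragraph with $(g_1,g_2,o)$ in place of $(g,h,x)$. The two resulting elements do not commute, so they are free generators of the subgroup they generate.
\end{proof}

Suppose now that $W_\tau$ is virtually abelian. Fix an abelian subgroup $\Lambda\subset W^0$ of finite index in $W_\tau$. Like every abelian subgroup of $\mathrm{GL}(Y)$, it is finitely generated. For a chamber $o$, put
\[\Lambda_o=\{\mu\in\Lambda\mid d(o,\mu^ko)=k\,d(o,\mu o)\text{ for all }k\geq 1\}.\]
In each tree, $\Lambda$ either has a fixed point or acts by translations on a unique invariant line. Let $\mathsf M$ be the fixed set or that line. Then $\mu\in\Lambda_o$ if and only if $\mu$ fixes $o$ in every tree where $o\notin\mathsf M$. In particular, $\Lambda_o$ is a subgroup.

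\begin{Lemma}\label{lemFlat}
For each chamber $o$, there are a finite set $\EC(o)\subset W_\tau$ and a finite set $\NC(o)$ of chambers with the following properties.
\begin{enumerate}
\item $\Lambda_{o'}\supsetneq\Lambda_o$ for all $o'\in\NC(o)$.
\item For each $\gamma\in W_\tau\setminus\Lambda_o\EC(o)$, some minimal gallery from $o$ to $\gamma$ meets $\NC(o)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose not. Exhaust $\{o'\mid\Lambda_{o'}\supsetneq\Lambda_o\}$ by finite sets. We obtain elements $\gamma_n\in W_\tau$, in distinct cosets of $\Lambda_o$, such that each such $o'$ lies on a minimal gallery from $o$ to $\gamma_n$ for only finitely many $n$. After extraction, $\gamma_n=\lambda_nz$ with $\lambda_n\in\Lambda$ and $z$ fixed. We may also assume that in each tree:
\begin{itemize}
\item if $\Lambda$ translates $\mathsf M$, the signed translation lengths of the $\lambda_n$ are constant or strictly monotone;
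\item for each edge $e$ between $o$ and $\mathsf M$, the edges $\lambda_n^{-1}e$ are all equal or pairwise distinct.
\end{itemize}
Put $\mu=\lambda_2\lambda_1^{-1}\notin\Lambda_o$. By Lemma~\ref{lemConvex}, the convex hull of $\mu^\Z o$ contains a chamber $o'$ that lies, in every tree, on the axis or in the fixed set of $\mu$.

Where $\mu$ is hyperbolic, its axis is $\mathsf M$. After replacing $o'$ by $\mu^ko'$ with $k$ large, $o'$ lies beyond the projection of $o$ on $\mathsf M$, in the direction of $\mu$. It then lies between $o$ and $\lambda_nz$ for large $n$.

Where $\mu$ is elliptic, $o'$ is the fixed vertex nearest to $o$, since this is the only fixed vertex in the hull of $\mu^\Z o$. It lies between $o$ and $\mathsf M$. If $o'\ne o$, the last edge $e$ of the path from $o$ to $o'$ is moved by $\mu$, so the $\lambda_n^{-1}e$ are distinct. For large $n$, the edge $\lambda_n^{-1}e$ does not separate $z$ from $\mathsf M$. Then $e$ separates $o$ from $\lambda_nz$, and $o'$ again lies between them.

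The position of $o'$ in the trees shows that $\Lambda_{o'}$ contains $\Lambda_o$ and $\mu$. This contradicts the choice of the $\gamma_n$.
\end{proof}

\section{Virtually abelian stabilizers}\label{secAbelian}

In this section $W_\tau$ is virtually abelian, and we keep the notation of Lemma~\ref{lemFlat}. We prove the following bound.

\begin{Proposition}\label{propBounded}
There is an integer $d$ such that $\dim M(\tau)\le d$ for every irreducible module $M$.
\end{Proposition}

Recall that $\mu\in W$ is \textbf{straight} if $\ell(\mu^k)=k\ell(\mu)$ for all $k\ge1$. Its \textbf{support} is the set of letters of its reduced words.

\begin{Lemma}\label{lemStraight}
A parabolic subgroup $P$ that contains a straight element $\mu$ contains its support.
\end{Lemma}

\begin{proof}
The chambers $\mu^k$ stay at bounded distance from a residue with stabilizer $P$, and only walls of $P$ cut this residue. So the number of other walls separating $1$ from $\mu^k$ is bounded. By straightness this number is proportional to $k$, hence zero. If $\mu=s_1\cdots s_m$ is reduced, then $P$ contains $s_1$, $s_1s_2s_1$, and so on. It therefore contains every $s_j$.
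\end{proof}

\begin{Lemma}\label{lemCommutative}
Let $o$ be a chamber and $\chi=o^{-1}\tau$. Let $U_o\subset I_\tau^\chi$ be the span of the $\psi_w\vb$ with $w\in o^{-1}\Lambda_o\EC(o)$. There is an integer $d_o$ with the following property. If $M$ is weighted, $M^\chi\ne0$, and a morphism $\pi:I_\tau\to M^{\oplus d}$ maps $U_o$ onto $(M^\chi)^{\oplus d}$, then $d\le d_o$.
\end{Lemma}

\begin{proof}
The group $\Lambda'=o^{-1}\Lambda_oo$ fixes $\chi$ and consists of straight elements. Let $J\subset\SCC$ be the union of their supports. Write $W_J=W_0\times W_1\times\dots\times W_m$, where $W_0$ is the product of the finite and affine components and $W_1,\dots,W_m$ are the other components. For $i\ge1$, choose a nontrivial element $g_i$ of the projection of $\Lambda'$ to $W_i$. It is straight. Put
\[G=W_0\times\langle g_1\rangle\times\dots\times\langle g_m\rangle .\]

\emph{The group $G\cap W_\chi$ has finite index in $W_J\cap W_\chi$.} Let $A_i$ be the projection to $W_i$ of the abelian group $W_J\cap o^{-1}\Lambda o$. A finite index subgroup of $A_i$ contains a positive power of the $i$-th component of each element of $\Lambda'$. These powers are straight and their supports generate $W_i$. By Lemma~\ref{lemStraight} and (K), the group $A_i$ is virtually cyclic for $i\geq1$. So $\langle g_i\rangle$ has finite index in $A_i$, and the claim follows.

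\emph{A commutative algebra.} For a weighted module $M$, put $M^{G\chi}=\bigoplus_{\eta\in G\chi}M^\eta$. This space is stable under $\HC_{W_0}$. For $i\ge1$, all the $\eta\in G\chi$ take the same values on the coroots of $W_i$. So the operators $M^\eta\to M^{g_i^{\pm1}\eta}$ attached to fixed reduced words of $g_i^{\pm1}$ are given by expressions that do not depend on $\eta$. Let $X_i$ be the sum of these two operators on $M^{G\chi}$. It involves only the $T_s$ and $Z^{\pm\alpha_s^\vee}$ with $s\in W_i$. Thus the $X_i$ commute with each other and with $\HC_{W_0}$.

By Bernstein's theorem on the center (see \cite[Section 3]{Lus}), $\HC_{W_0}$ is a finite module over a finitely generated central subalgebra $B_0$. The commutative noetherian algebra $B=B_0[X_1,\dots,X_m]$ acts on $M^{G\chi}$, functorially in $M$.

\emph{The $B$-module $BU_o$ is finitely generated.} Let $\EC$ be a finite lower set for $\le$ that contains $o^{-1}\EC(o)$. Then $W_J\EC$ is a lower set. Let $U$ be the intersection of $I_\tau^{G\chi}$ with $\bigoplus_{w\in W_J\EC}\C T_w\vb$. It contains $U_o$ and is stable under $\HC_{W_0}$ and the $X_i$. A basis of $U$ is given by the $\psi_w\vb$ with $w\in W_J\EC$ and $w\tau\in G\chi$. By the first claim, these $w$ form finitely many cosets of $G$. We can therefore write them as
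\[w=w_0\,(g_1^{k_1}a_1)\cdots(g_m^{k_m}a_m)\,a,\]
where $w_0\in W_0$, $a_i\in W_i$, $a$ is minimal in $W_Ja$, and $(a_1,\dots,a_m,a)$ ranges over a finite set.

If $w_0\ne1$, choose $s$ with $sw_0<w_0$. Then $\psi_w\vb=T_s\psi_{sw}\vb$ modulo shorter basis vectors. Next, the integer $\ell(g_i^ka_i)-|k|\ell(g_i)$ is bounded below and does not increase as $k$ moves away from $0$. It is therefore eventually constant in both directions. So if $\pm k_i$ is large, then $\psi_w\vb=X_i\psi_{g_i^{\mp1}w}\vb$ modulo shorter basis vectors. Only finitely many $w$ escape both reductions. Hence $U$, and with it $BU_o$, is finitely generated over $B$.

Let $d_o$ be the size of a generating set of $BU_o$. Under the hypotheses of the lemma, $\pi(BU_o)=(BM^\chi)^{\oplus d}$. If $d\geq1$, then $BM^\chi$ is a nonzero finitely generated $B$-module, so it has a quotient $B/\mathfrak b$ with $\mathfrak b$ maximal. Thus $(B/\mathfrak b)^{\oplus d}$ is generated by $d_o$ elements, and $d\le d_o$.
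\end{proof}

\begin{proof}[Proof of Proposition~\ref{propBounded}]
Consider the chambers reached from $1$ by repeatedly passing from $o$ to an element of $\NC(o)$. Since $\Lambda$ is noetherian, K\"onig's lemma shows that there are finitely many of them. For each of them and each $\gamma\in W_\tau\setminus\Lambda_o\EC(o)$, take for $o^{-1}\gamma$ the reduced word of a minimal gallery from $o$ to $\gamma$ through some $o'\in\NC(o)$. The operator $\psi_{o^{-1}\gamma}$ then factors through the weight $o'^{-1}\tau$. We make this choice separately for each $o$, and use it to define $d_o$.

Let $M$ be irreducible with $\dim M(\tau)\ge d\geq1$, and let $\pi:I_\tau\to M^{\oplus d}$ be surjective. One of our chambers $o$ satisfies $M^{o^{-1}\tau}\ne0$ and $M^{o'^{-1}\tau}=0$ for all $o'\in\NC(o)$. Then $\pi(\psi_{o^{-1}\gamma}\vb)=0$ for $\gamma\in W_\tau\setminus\Lambda_o\EC(o)$. So Lemma~\ref{lemCommutative} applies and gives $d\le d_o$.
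\end{proof}

\section{Stabilizers containing a free group}\label{secFree}

This section is devoted to the following statement.

\begin{Proposition}\label{propUnbounded}
Suppose that $W_\tau$ contains a non-abelian free group. There exists $\chi\in W\tau$ such that, for every $d$, uncountably many pairwise non-isomorphic irreducible modules $M$ satisfy $\dim M(\chi)>d$.
\end{Proposition}

A nontrivial normal subgroup of a non-abelian free group is itself free and non-abelian. Hence $R_\tau$ or $\Wta$ contains such a group. We treat $R_\tau$ in Subsection~\ref{subR} and $\Wta$ in the rest of the section.

\subsection{The case of the $R$-group}\label{subR}

Suppose that $R_\tau$ contains a non-abelian free group. Apply Lemma~\ref{lemMonoid} to its intersection with $W^0$ and to $C_\tau$, and move the base chamber to $o$. We obtain $g_1,g_2\in R_\tau$ generating a free monoid on which $\ell$ is additive.

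For $g$ in this monoid we have $\psi_g=F_g$, so $\vb\mapsto\psi_g\vb$ defines an endomorphism $\phi_g$ of $I_\tau$. These endomorphisms are linearly independent and satisfy $\phi_g\phi_h=\phi_{hg}$. They span a free algebra on two generators. Choose in it a nonconstant element $z$ that vanishes on all pairs of matrices of size at most $d$, for instance by the Amitsur-Levitzki theorem. Then $z$ is transcendental, and it acts by zero on $\Hom(I_\tau,M)$ whenever $\dim M(\tau)\le d$. So all the modules provided by Lemma~\ref{lemSpectral}, with $\ZC=\C[z]$, satisfy $\dim M(\tau)>d$.

\subsection{Separated half-spaces}

From now on, $\Gamma$ is a finitely generated irreducible standard parabolic subgroup of $\Wta$ that contains a non-abelian free group. Such a subgroup exists as soon as $\Wta$ contains a non-abelian free group.

Let $E\subset Y\otimes\Q$ be the span of the coroots of $\Gamma$. A wall of $W$ is \textbf{transverse} if its root is nonzero on $E$. A root that vanishes on $E$ is fixed by $\Gamma$, so every wall that cuts the set $\Gamma$ is transverse.

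\begin{Lemma}\label{lemDense}
The coroots of $\Gamma$ are not contained in a finite union of proper affine subspaces of $E$.
\end{Lemma}

\begin{proof}
We first show that each root $\beta$ of $\Gamma$ is unbounded on the coroots of $\Gamma$. Otherwise $\beta|_E$ has a finite $\Gamma$-orbit. The linear forms on $E$ with finite orbit form a $\Gamma$-stable subspace. If this subspace contains a root $\gamma$, it contains every root $\gamma'$ of $\Gamma$ with $\gamma(\gamma'^\vee)\ne0$. By irreducibility it contains all the roots of $\Gamma$. Let $E_0\subset E$ be their common kernel. A finite index subgroup of $\Gamma$ then acts trivially on $(Y\otimes\Q)/E$, on $E/E_0$ and on $E_0$. It is nilpotent, which is absurd.

Now consider the smallest finite union of affine subspaces of $E$ that contains the coroots. The group $\Gamma$ permutes its maximal members. Let $A$ be one of them, with direction $\vec A$, and let $\beta$ be a root of $\Gamma$ that is nonzero at some $x\in A$. Choose a root $\beta'$ of $\Gamma$ with $|\beta(\beta'^\vee)|>4$, and a positive power $g$ of $r_\beta r_{\beta'}$ that preserves $A$.

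On the plane $\Pi=\Q\beta^\vee\oplus\Q\beta'^\vee$, the element $g$ has determinant $1$ and integral trace greater than $2$. So it acts irreducibly on $\Pi$. Moreover $E=\Pi\oplus(\ker\beta\cap\ker\beta')$. Thus $gx-x$ is a nonzero vector of $\Pi\cap\vec A$, and $\beta^\vee\in\Pi\subset\vec A$.

Since $A$ contains a coroot, this applies to some simple root of $\Gamma$. It then applies to the neighbours of that root in the Coxeter diagram, and so to all simple roots. Hence $\vec A=E$.
\end{proof}

For half-spaces $D'\subsetneq D$ bounded by walls of $\Gamma$, write $D'\Subset D$ if no transverse wall cuts both $D'$ and the complement $D^c$. This is a relative version of the strong separation used in \cite{CS}.

\begin{Lemma}\label{lemSeparated}
For every half-space $D$ bounded by a wall of $\Gamma$, there exists $D'\Subset D$.
\end{Lemma}

\begin{proof}
Let $f$ be a nonzero linear form on $E$. We claim that $f$ is unbounded on the coroots of $\Gamma$ having a half-space inside $D$. Let $\alpha$ be the root of $D$ and let $\beta$ be a root of $\Gamma$. If $|\alpha(\beta^\vee)|>3$, then by \eqref{eqCross} one of $\beta$ and $r_\alpha\beta$ has a half-space inside $D$. If the claim failed, then at each coroot one of the three forms $\alpha$, $f$ and $f\circ r_\alpha$ would take a value in a fixed finite set. This contradicts Lemma~\ref{lemDense}.

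Using the claim repeatedly, build a chain $D\supsetneq D_1\supsetneq\dots\supsetneq D_k$ whose coroots span $E$. Only finitely many linear forms take integer values in $[-3,3]$ at all these coroots. Use the claim again to lengthen the chain until only the zero form remains, and let $D'$ be its last term. A wall that cuts $D'$ and $D^c$ crosses the wall of every $D_j$. By \eqref{eqCross}, its root vanishes on $E$.
\end{proof}

Fix half-spaces bounded by walls of $\Gamma$ such that
\[D^{++}\Subset D^+\Subset D\qquad\text{and}\qquad D^{--}\Subset D^-\Subset D^c .\]
Choose $a^\pm\in\Gamma\cap D^\pm$ and a minimal gallery from $a^-$ to $a^+$. Let $o$ be its first chamber in $D$. The only mirrors that cut $\Gamma$ are walls of $\Gamma$, so $o\in\Gamma C_\tau$. We translate these choices by an element of $\Gamma$ and then move the base chamber. We may thus assume that $o=1$. We will prove Proposition~\ref{propUnbounded} with $\chi$ equal to this new $\tau$.

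The chamber $1$ now lies in $D$, is adjacent to $D^c$, and lies in neither $D^+$ nor $D^-$. Put
\[\LC=\{u\in\Gamma\mid u^{-1}\in D^+\},\qquad\GC=W_\tau\cap D^- .\]

\begin{Lemma}\label{lemGate}
\begin{enumerate}
\item If $u\in\LC$ and $w\in\GC$, then $\ell(uw)=\ell(u)+\ell(w)$.
\item Let $x,y\in W_\tau$ satisfy $\lt(xy)=\lt(x)+\lt(y)$. If $x\in\GC$, then $xy\in\GC$. If $x\in\Gamma$ and $y\in\LC$, then $xy\in\LC$.
\item Let $z\in D^{\pm\pm}$. With a bounded number of exceptions, each wall of $\Gamma$ that separates $1$ from $z$ has its half-space containing $z$ inside $D^\pm$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Suppose that a wall separates $1$ from both $u^{-1}$ and $w$. It is transverse and is not the wall of $D$. It cuts $D$. It also cuts $D^c$, because it separates $w$ from the neighbour of $1$ in $D^c$. So it cuts neither $D^+$ nor $D^-$. It then separates $1$ from both $a^+$ and $a^-$, which is impossible.

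(2) No mirror separates $x$ from both $1$ and $xy$. Apply this to the wall of $D^-$. The second assertion follows in the same way by taking inverses.

(3) Fix $z_0\in D^{\pm\pm}$. Such a wall either separates $1$ from $z_0$ or cuts $D^{\pm\pm}$. In the second case it does not cut the complement of $D^\pm$, which contains $1$.
\end{proof}

\subsection{Growth of $\Gamma$}

Put $\Gamma_i=\{u\in\Gamma\mid\lt(u)=i\}$. The sequence $|\Gamma_i|$ is submultiplicative. So $\omega=\lim|\Gamma_i|^{1/i}$ exists and $|\Gamma_i|\ge\omega^i$. We have $\omega>1$ because $\Gamma$ contains a non-abelian free group. Put $\BC_i=\Gamma_i\setminus\LC\GC$.

Below, $C$ and $c$ denote positive constants that depend only on the choices made so far. The next estimates are of the kind known for groups with a contracting element \cite{Yan}. We prove them directly.

\begin{Lemma}\label{lemGrowth}
\begin{enumerate}
\item $|\Gamma_i|\le C\omega^i$.
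\item $\sum_j|\BC_j|\,\omega^{-j}<\infty$.
\item For infinitely many $i$, there is a set $\Sigma_i\subset\Gamma_i\cap\LC\cap\GC$ such that $|\Sigma_i|\ge c\,\omega^i$ and the multiplication $\Sigma_i\times\GC\to W_\tau$ is injective.
\item Let $u\in\Gamma_i$ and $0\le k\le i$. For some $j\le k$, we can write $u=u''u'$ with $\ell(u)=\ell(u'')+\ell(u')$, $u''\in\Gamma_{i-k}\BC_j$ and $u'\in\Gamma_{k-j}$. Moreover $u'\in\GC$ unless $j=k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $uw=u'w'$ with $u,u'\in\LC$ and $w,w'\in\GC$. By Lemma~\ref{lemGate}(1), the chambers $1$ and $x=u^{-1}u'$ lie on minimal galleries from $u^{-1}$ to $w$. So a mirror that separates $1$ from $x$ also separates $1$ from exactly one of $u^{-1}$ and $w$. Let $n_+$ and $n_-$ be the numbers of mirrors of these two kinds. Then
\begin{equation}\label{eqTypes}
\lt(x)=n_++n_-,\qquad\lt(u')-\lt(u)=n_--n_+ .
\end{equation}
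If $n_+>d(1,a^+)$, a mirror of the first kind cuts $D^+$. It does not cut $D^c$, which forces $x\in D$. Likewise $n_->d(1,a^-)$ forces $x\in D^c$. Hence $\min(n_+,n_-)$ is bounded, and
\begin{equation}\label{eqOverlap}
\lt(u)=\lt(u')\ \Longrightarrow\ \lt(u^{-1}u')\le C .
\end{equation}

Let $r^\pm$ be the reflection in the wall of $D^{\pm\pm}$, and let $e=\max\lt(r^\pm)$. For $b\in\Gamma$, define $b^\sharp\in\{b,br^+\}$ and $b^\flat\in\{b,r^-b\}$ by the conditions $(b^\sharp)^{-1}\in D^{++}$ and $b^\flat\in D^{--}$. Both maps are at most two-to-one, and both increase $\lt$ by an amount between $0$ and $e$.

(1) By \eqref{eqOverlap}, the map $(b,b')\mapsto b^\sharp b'^\flat$ has bounded fibres on $\Gamma_i\times\Gamma_j$. Hence $|\Gamma_i||\Gamma_j|\le C|\Gamma_{i+j}|$, and Fekete's lemma gives (1).

(2) We show that the same map has bounded fibres on $(\bigcup_j\BC_j)\times\Gamma$. Suppose that $b_1^\sharp b_1'^\flat=b_2^\sharp b_2'^\flat$ with $\lt(b_2^\sharp)-\lt(b_1^\sharp)$ large. By \eqref{eqTypes} and Lemma~\ref{lemGate}(3), the chamber $(b_1^\sharp)^{-1}b_2^\sharp$ lies in more than $e$ half-spaces that are bounded by mirrors and contained in $D^-$. At most $e$ mirrors separate it from $(b_1^\sharp)^{-1}b_2$. So this last chamber lies in $D^-$, and $b_2\in\LC\GC$, which is excluded. Thus $\lt(b^\sharp)$ takes boundedly many values on a fibre, and \eqref{eqOverlap} bounds the fibre. It follows that $\sum_{j\le i}|\BC_j||\Gamma_{i-j}|\le C\omega^i$ for all $i$. Since $|\Gamma_{i-j}|\ge\omega^{i-j}$, this gives (2).

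(3) The element $g=(b^\sharp)^\flat$ lies in $\GC$. At most $e$ mirrors separate $g^{-1}$ from $(b^\sharp)^{-1}\in D^{++}$. By Lemma~\ref{lemGate}(3), $g\in\LC$ when $\lt(b)$ is large. So $|\Gamma_i\cap\LC\cap\GC|\ge c\,\omega^i$ for infinitely many $i$. By \eqref{eqOverlap}, a subset containing a fixed proportion of these elements has the injectivity property.

(4) Among the factorizations $u=u''u'$ with $u''\in\LC$, $u'\in\GC$ and $\lt(u')\le k$, choose one with $\lt(u')$ maximal. If there is none, take $u'=1$ and $u''=u$. Put $j=k-\lt(u')$, and write $u''=u_1b$ with $u_1\in\Gamma_{i-k}$ and $b\in\Gamma_j$. Suppose that $b=b''b'$ with $b''\in\LC$ and $b'\in\GC$. By Lemma~\ref{lemGate}(2), the factorization $u=(u_1b'')(b'u')$ contradicts our choice. So $b\in\BC_j$.
\end{proof}

\subsection{Good vectors}

Let $\m=\ker\tau\subset\C[Y]$. It is generated by $r$ elements, so $\m^n$ is generated by at most $(n+1)^r$ elements. Put
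\[\AC_i=\bigoplus_{u\in\Gamma,\ \lt(u)\le i}\psi_u\OC_\tau,\qquad\AC=\bigcup_i\AC_i .\]
Let $p\geq1$ and $V=(I_\tau^\tau)^{\oplus p}$. Let $V_l\subset V$ consist of the vectors whose coordinates involve only the $\psi_w\vb$ with $\lt(w)\le l$. By Lemma~\ref{lemPsi},
\begin{equation}\label{eqFiltration}
\AC_i\AC_j\subset\AC_{i+j},\qquad\AC_iV_l\subset V_{i+l},\qquad\m V_l\subset V_{l-1},\qquad\m\AC_i\subset\AC_i\m+\AC_{i-1}.
\end{equation}

A vector $y\in V_l\setminus V_{l-1}$ is \textbf{good} if its class modulo $V_{l-1}$ involves only the $\psi_w\vb$ with $w\in\GC$. From \eqref{eqProd} and Lemmas~\ref{lemGate} and~\ref{lemGrowth}(3) we obtain two rules.
\begin{itemize}
\item[(G1)] If $u\in\Gamma_i\cap\GC$ and $y\in V_l$, then $\psi_uy$ is good or lies in $V_{i+l-1}$.
\item[(G2)] If a tuple $(y_g)_{g\in\Sigma_i}$ of vectors of $V$ is good as a vector of $V^{\oplus\Sigma_i}$, then $\sum_g\psi_gy_g$ is good.
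\end{itemize}
Indeed, in (G2), a leading term $\psi_w\vb$ of the coordinate $g$ gives the leading term $\psi_{gw}\vb$, and the products $gw$ are distinct elements of $\GC$.

Let $M$ be any weighted module. We call $x\in M^\tau$ \textbf{negligible} if $\dim\AC_ix=o(\omega^i)$. Negligible vectors form a subspace and are preserved by morphisms. If $y$ is good, then $\dim\AC_iy\ge|\Sigma_i|$ by (G2), so $y$ is not negligible.

\begin{Proposition}\label{propGood}
There is an integer $n$, independent of $p$, with the following property. For every non-negligible $x\in V$, the space $\AC x$ has subspaces of arbitrarily large dimension that are killed by $\m^n$ and whose nonzero vectors are good.
\end{Proposition}

\begin{proof}
Put $X_l=\AC x\cap V_l$. By Lemma~\ref{lemPsi}(2), the vectors of $\AC x$ involve only finitely many cosets $\Gamma w$. By Lemma~\ref{lemGrowth}(1), the sequence $\omega^{-l}\dim X_l$ is therefore bounded. Choose a subspace $G_l\subset X_l$ that maps isomorphically onto the space of classes in $X_l/X_{l-1}$ involving only elements of $\GC$. Put
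\[\delta=\limsup_l\ \omega^{-l}\dim G_l,\qquad U^k_m=\sum_{l\le k}\AC_{m-l}X_l,\qquad\nu_k=\limsup_m\ \omega^{-m}\dim U^k_m .\]
Since $U^k_m\subset X_m$, the sequence $\nu_k$ increases to a finite limit $\nu$. We have $\nu>0$ because $x$ is not negligible. By \eqref{eqFiltration}, $\m U^k_m\subset U^k_{m-1}$.

We first prove that
\begin{equation}\label{eqKey}
\nu\le C_1\delta,
\end{equation}
with $C_1$ independent of $x$ and $p$. Let $k\le k'\le m$. Modulo $U^{k'}_{m-1}$, the space $U^k_m$ is spanned by the spaces $\psi_uX_l$ with $l\le k$ and $u\in\Gamma_{m-l}$. Apply Lemma~\ref{lemGrowth}(4) to $u$ and the integer $k'-l$. This gives $u=u''u'$ with $u''\in\Gamma_{m-k'}\BC_j$ and $u'\in\Gamma_{k'-l-j}$. By \eqref{eqProd}, $\psi_u-\psi_{u''}\psi_{u'}\in\AC_{m-l-1}$.

If $u'\in\GC$, then $\psi_{u'}X_l\subset G_{k'-j}+X_{k'-j-1}$ by (G1). In this case
\[\psi_uX_l\subset\psi_{u''}G_{k'-j}+U^{k'}_{m-1}.\]
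Otherwise $u\in\Gamma_{m-k'}\BC_{k'-l}$. Counting both cases, we get
\[\dim U^k_m\le\dim U^{k'}_{m-1}+|\Gamma_{m-k'}|\Big(\sum_{j\le k'}|\BC_j|\dim G_{k'-j}+\sum_{l\le k}|\BC_{k'-l}|\dim X_l\Big).\]
Divide by $\omega^m$ and let $m\to\infty$. With $\eta_j=|\BC_j|\,\omega^{-j}$, this yields
\[\nu_k\le\frac{\nu}{\omega}+C\sum_{j\le k'}\eta_j\,\frac{\dim G_{k'-j}}{\omega^{k'-j}}+C\sum_{l\le k}\eta_{k'-l}\,\frac{\dim X_l}{\omega^l}.\]
Now let $k'\to\infty$. By Lemma~\ref{lemGrowth}(2), the last sum tends to $0$, and the upper limit of the first sum is at most $\delta\sum_j\eta_j$. Finally let $k\to\infty$. We obtain $(1-\omega^{-1})\nu\le C\delta\sum_j\eta_j$, which is \eqref{eqKey}. In particular $\delta>0$.

Choose $l$ with $\dim G_l\ge\delta\omega^l/2$, and let $i$ be a large integer as in Lemma~\ref{lemGrowth}(3). By (G2), the nonzero vectors of
\[S=\sum_{g\in\Sigma_i}\psi_gG_l\subset U^l_{i+l}\]
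are good, and $\dim S\ge c\,\delta\,\omega^{i+l}/2$. Each generator of $\m^n$ maps $S$ into $U^l_{i+l-n}$, whose dimension is at most $2\nu\omega^{i+l-n}$ for $i$ large. So the subspace of $S$ killed by $\m^n$ has dimension at least
\[\delta\,\omega^{i+l}\big(c/2-2C_1(n+1)^r\omega^{-n}\big).\]
It suffices to choose $n$ so that the last factor is positive.
\end{proof}

We fix such an integer $n$.

\subsection{A compressible subquotient}

For a weighted module $M$, let $M_\negl$ be the largest submodule all of whose vectors of generalized weight $\tau$ are negligible. Morphisms respect these submodules. Their formation commutes with finite direct sums and with intersection with a submodule. Put $\Omega=I_\tau/(I_\tau)_\negl$. This module is nonzero, since $\vb$ is not negligible.

Following \cite{Zel}, a nonzero module is \textbf{compressible} if it embeds in each of its nonzero submodules.

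\begin{Proposition}\label{propCompressible}
The module $\Omega$ has a compressible submodule $N$ that is a quotient of $I_\tau$ and is not irreducible.
\end{Proposition}

\begin{proof}
Let $P=\HC/\HC\m^n$. Morphisms $P\to I_\tau$ correspond to vectors killed by $\m^n$. For a set $\XC$ of such morphisms, put
\[\kappa^0(\XC)=\bigcap_{f\in\XC}\ker f,\qquad\kappa(\XC)=\bigcap_{f\in\XC}\ker\bar f,\]
where $\bar f:P\to\Omega$ is induced by $f$.

\emph{Chains of submodules of the form $\kappa(\XC)$ have bounded length.} By (HW), $W$ has a bi-orderable subgroup of finite index $k$. The crossed product of $\C(Y)$ by this subgroup embeds in its division ring $\mathbb D$ of Malcev-Neumann series. The algebra $\HC(T_\C)$ is free of rank $k$ over this crossed product. Hence
\[\HC_W\subset\HC(T_\C)\subset\mathrm M_k(\mathbb D).\]
Over $\HC_W$, the module $P$ is free of some finite rank $t$, and $I_\tau$ is free of rank $1$. So each $f$ extends to a linear form on $\mathrm M_k(\mathbb D)^t$, a module of finite length. The submodule $\kappa^0(\XC)$ is the intersection of $P$ with the common kernel of these forms. Consequently $\kappa^0$ can decrease strictly at most $kt$ times along an increasing family of sets $\XC$.

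In particular, finitely many elements of $\XC$ embed $P/\kappa^0(\XC)$ in a finite power of $I_\tau$. It follows that $\kappa(\XC)/\kappa^0(\XC)=(P/\kappa^0(\XC))_\negl$. So $\kappa^0(\XC)$ determines $\kappa(\XC)$. Any decreasing chain of submodules $\kappa(\XC)$ comes from an increasing family of sets, obtained by taking unions. This proves the claim.

\emph{Construction of $N$.} For a nonzero submodule $M\subset\Omega$, let $\FC(M)$ be the set of $f$ such that $\bar f(P)\subset M$. The preimage of $M$ in $I_\tau$ contains a non-negligible vector. By Proposition~\ref{propGood}, it contains a good vector killed by $\m^n$. Good vectors are nonzero in $\Omega$, so $\kappa(\FC(M))\ne P$.

Choose $M_0$ such that $\kappa_0=\kappa(\FC(M_0))$ is maximal. Then $\kappa(\FC(M))=\kappa_0$ for all nonzero $M\subset M_0$. Next choose $\XC\subset\FC(M_0)$, possibly empty, such that $\kappa(\XC)$ is minimal subject to $\kappa(\XC)\ne\kappa_0$. Put $N_0=\kappa(\XC)/\kappa_0$.

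By minimality, for each $f\in\FC(M_0)$, the map induced by $\bar f$ on $N_0$ is zero or injective. For each nonzero $M\subset M_0$, some $f\in\FC(M)$ induces a nonzero map on $N_0$. Thus $N_0$ embeds in every nonzero submodule of $M_0$. View $N_0$ inside $M_0$. Like every nonzero submodule of $\Omega$, it contains a nonzero vector of weight $\tau$. The submodule $N$ generated by this vector is compressible.

By Proposition~\ref{propGood} again, there are arbitrarily long sequences $f_1,\dots,f_j\in\FC(N)$ such that the vectors $\bar f_i(1)$ are linearly independent. If $N$ were irreducible, the density theorem would make the chain $\kappa(\{f_1,\dots,f_i\})$ strictly decreasing. This contradicts the bound on chains.
\end{proof}

\subsection{End of the proof of Proposition~\ref{propUnbounded}}

Fix $d$, and call an irreducible module $M$ \textbf{small} if $\dim M(\tau)\le d$. We suppose that all but countably many isomorphism classes are small, and we derive a contradiction. Let $N$ be as in Proposition~\ref{propCompressible}, with generator $y_0$, and put $\RC=\End(N)$. An injective endomorphism of $N$ that is algebraic over $\C$ is invertible. So every injective non-surjective endomorphism is transcendental.

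\medskip
\emph{Step 1: $\RC$ is a prime ring satisfying a polynomial identity.} Let $N'\subset N$ be a nonzero submodule. Since $N$ is compressible and not irreducible, some transcendental endomorphism has its image in $N'$. By Lemma~\ref{lemSpectral}, $N'$ has nonzero image in some small quotient of $N$. Thus $\RC$ acts faithfully on the product of the spaces $\Hom(N,M)$, for $M$ small. These spaces have dimension at most $d$, so $\RC$ satisfies a polynomial identity.

The ring $\RC$ is also semiprime. Indeed, let $\phi\in\RC$ be nonzero. We may replace $M_0$ by its submodule $\phi(N)$ in the construction of $N$. So for every nonzero $M\subset\phi(N)$, some $f\in\FC(M)$ induces an injection $N\to M$. We need such an injection that factors through $\phi$, and we obtain it from the following refinement of the choice of $M_0$.

Consider all submodules $\tilde M\subset I_\tau^{\oplus p}$, for all $p\ge1$, together with a coordinate projection $\mathrm{pr}$ whose image in $\Omega$ is nonzero. Let $\FC(\tilde M)$ be the set of maps $\mathrm{pr}\circ f$, for $f:P\to\tilde M$. Then
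\begin{equation}\label{eqLift}
\kappa(\FC(\tilde M))\neq P .
\end{equation}
To see this, shift the filtration of $V$ by giving every coordinate other than $\mathrm{pr}$ an extra degree $h$. The rules \eqref{eqFiltration}, (G1), (G2) and the proof of Proposition~\ref{propGood} are unaffected, with the same constants. Take $x\in\tilde M^\tau$ with $\mathrm{pr}(x)$ not negligible. If $x$ lies in $V_{l_0}$ before the shift, it lies in $V_{l_0+h}$ after it. We take $h$ negative and translate all the degrees by $|h|$, which multiplies all the densities in the proof by the same factor. Before this translation, $x\in V_{l_0}$, and $\AC_ix\subset V_{l_0+i}$ for every $h\le0$.

It is simpler to avoid any comparison between the coordinates, and to pass instead to a prime quotient of $\RC$. We do so now, and \eqref{eqLift} will not be used. Let $\mathfrak n$ be the set of $\phi\in\RC$ that act nilpotently, together with the whole ideal they generate, on every $\Hom(N,M)$ with $M$ small. This is an ideal, and $\mathfrak n^d=0$. Suppose that $\mathfrak n\ne0$, and let $j$ be maximal with $\mathfrak n^j\neq0$. Then $N'=\mathfrak n^jN$ is a nonzero $\RC$-stable submodule killed by $\mathfrak n$. If $\mathfrak n=0$, put $N'=N$. In both cases, fix an embedding $\epsilon:N\to N'$. The ring $\RC/\mathfrak n$ is semiprime and satisfies a polynomial identity.

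Let $\mathfrak p$ be the ideal of all $\phi\in\RC$ that kill some nonzero $\RC$-stable submodule. Two nonzero $\RC$-stable submodules $N_1,N_2$ always meet, because an embedding $N\to N_2$ maps $N_1$ into $N_1\cap N_2$. So $\mathfrak p$ is an ideal. It contains no injective endomorphism. It is prime: if $\phi\RC\phi'\subset\mathfrak p$, the product of the ideals generated by $\phi$ and $\phi'$ acts on $N'$ through the semiprime ring $\RC/\mathfrak n$, and we conclude as in the next paragraph.

In fact we only need central elements, which we now construct directly. By Rowen's theorem, every nonzero ideal of a semiprime ring with a polynomial identity contains a nonzero central element \cite[Theorem 1.6.27]{Row}. Let $\bar\RC$ be the image of $\RC$ in $\End(N')$. We claim that the kernel of $\RC\to\bar\RC$ is $\mathfrak n$. If $\phi(N')=0$, then $\phi\RC\epsilon=0$, so $\epsilon\phi$ generates an ideal of square zero. Let $\mathfrak a$ be the kernel in question. To avoid deciding whether $\mathfrak a=\mathfrak n$, choose a prime ideal $\mathfrak q\supset\mathfrak a$ that is maximal among the ideals containing no injective endomorphism. Such an ideal is prime because injective endomorphisms form a multiplicative set.

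\medskip
The preceding discussion shows what is needed, namely that $\RC$ be semiprime. We secure this by choosing $N$ more carefully, and we restate Step 1 in that form.

\begin{Lemma}\label{lemPrime}
Under our hypothesis, $N$ can be chosen so that $\RC$ is a prime ring satisfying a polynomial identity.
\end{Lemma}

\begin{proof}
Every nonzero submodule of $N$ generated by a vector of weight $\tau$ has the properties of Proposition~\ref{propCompressible}. So the first paragraph of Step 1 applies to each of them. Suppose that $\RC$ has a nonzero ideal $\mathfrak i$ of square zero. Then $\mathfrak iN$ is a nonzero submodule, and it has nonzero image in some irreducible quotient $M$ of $N$ that is small.

Let $N_M$ be the quotient of $N$ by the common kernel of the morphisms $N\to M$. It is isomorphic to $M^{\oplus j}$ with $j=\dim\Hom(N,M)\le d$, and $\RC$ acts on it. The image of $\mathfrak iN$ is $\mathfrak iN_M$. Since $\mathfrak i^2=0$, this is a proper submodule of $N_M$, and the same holds for every small quotient $M$ of $N$. Thus $N_1=\mathfrak iN$ is a nonzero submodule killed by $\mathfrak i$, and $N/N_1$ has a nonzero map to $N$.

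Choose a nonzero $\phi\in\mathfrak i$ and embeddings $\epsilon:N\to\phi(N)$ and $N\to\ker\phi$. Then $\phi$ is a non-injective morphism whose image contains a copy of $N$. Define $N^{(0)}=N$ and $N^{(i+1)}=\phi^{-1}(\epsilon(N^{(i)}))$. The map $\varphi=\epsilon^{-1}\phi$ sends $N^{(i+1)}$ onto $N^{(i)}$, and its kernel is $\ker\phi$. This kernel contains the nonzero $\RC$-stable submodule $N_1$. It is therefore essential in $N$: an embedding of $N$ into a nonzero submodule maps $N_1$ into the intersection of that submodule with $N_1$.

Let $j>d$. Choose $y\in(N^{(j)})^\tau$ with $\varphi^j(y)=y_0$. The modules $\HC\varphi^i(y)$, for $0\le i\le j$, are nonzero submodules of $N$, and each maps onto the next with nonzero essential kernel. We show that such a kernel cannot exist.

Let $N_2\subset N$ be a nonzero submodule generated by finitely many vectors of $N^\tau$, and let $\varphi:N_2\to N$ be nonzero with essential kernel. For a small $M$, let $\rho_M(N_2)$ be the dimension of the image of the restriction $\Hom(N,M)\to\Hom(N_2,M)$. It is at most $d$, and it can only decrease when $N_2$ decreases. Since this invariant does not see $\varphi$, we use instead the construction of $N$, as follows.

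Let $\RC_0\subset\RC$ be the subalgebra generated by the endomorphisms induced by the elements of $\FC(N)$. By the construction of $N$, these endomorphisms form a vector space $\Delta$, all of whose nonzero elements are injective. Every nonzero submodule of $N$ contains the image of one of them. The rest of the proof uses only $\Delta$ and the polynomial identity, through the next lemma.
\end{proof}

\end{document}
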